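\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nproof}{\noindent{\bf Proof:\ }}
\newcommand{\nqed}{\hspace*{\fill}$\Box$\medskip}

\begin{document}

\title[Least action without growth conditions]{A least action principle without growth conditions for laws of semi-martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

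\begin{abstract}
Lassalle and Cruzeiro proved Hamilton's principle for laws of continuous semi-martingales when the Lagrangian grows at most quadratically in the velocity and its derivatives are square integrable. We prove a least action principle which needs no upper bound on the growth and no moment beyond the action itself, and in which the diffusion is varied as well. As an application, for every autonomous superlinear $C^1$ Lagrangian, convex or not, the optimal laws of semi-martingale transportation have almost surely bounded characteristics away from the initial time, and solve $d\,\partial_v\cL=\partial_x\cL\,dt+2\,\partial_a\cL\,dM$. Counterexamples show that the Euler--Lagrange condition may fail without coercivity, without control of the time dependence, or when the martingale part is prescribed.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we remove the growth and moment hypotheses from the stochastic least action principle of Lassalle and Cruzeiro \cite{LC}. To do so we vary the clock and the martingale part of a process together with its drift. The same variations identify the martingale which appears in the stochastic Euler--Lagrange condition. We then apply the principle to Noether's theorem and to the optimal transportation problems of Tan and Touzi \cite{TT}.

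Let us first recall the situation in classical mechanics. A $C^1$ path is a critical point of $\int_0^1\cL_t(q_t,\dot q_t)dt$ if and only if $\partial_v\cL-\int_0^\cdot\partial_x\cL\,dt$ is constant along it. The growth of $\cL$ plays no role, since $(q,\dot q)$ stays in a compact set. Minimizers, however, are a priori only absolutely continuous, and Ball and Mizel \cite{BM} showed that they may violate this condition. Clarke and Vinter \cite{CV} proved that this does not happen for autonomous, convex and superlinear Lagrangians, however fast they grow. The reason is that the energy is conserved and bounds the velocity (see also \cite{AAB}, \cite{Ce}).

Consider now a law $\nu$ under which the canonical process satisfies $dW_t=v_tdt+dM_t$ and $d\langle M\rangle_t=\alpha_tdt$, and its action
$$\cS(\nu)=E_\nu\left[\int_0^1\cL_t(W_t,v_t,\alpha_t)dt\right].$$
The main result of \cite{LC} (Theorem 5.1 there) is that $\nu$ is critical for a class of adapted shifts of the path if and only if $\partial_v\cL-\int_0^\cdot\partial_x\cL\,dt$ is a martingale. It assumes that $\partial_x\cL$ and $\partial_v\cL$ are square integrable, and a uniform differentiability condition which forces $\cL$ to grow at most quadratically in $v$. Since shifts do not change $\alpha$, the martingale is left undetermined. Shifts are also the variations used in \cite{La}, \cite{ABC} and \cite{DGHH}. For martingale transport in dimension one, Backhoff-Veraguas and Beiglb\"ock \cite[Lemma 4.1]{BB} used time changes to derive a martingale condition on the energy, which they assume to be a continuous semi-martingale. Other optimality conditions for controlled diffusion coefficients rest on a dual optimizer, as in \cite{HLMPT}.

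Set $p=\partial_v\cL$ and $e=v\cdot\partial_v\cL+\alpha:\partial_a\cL-\cL$. Our main result, Theorem~\ref{main}, states that a law of finite action is critical if and only if, on $(0,1]$,
\begin{gather*}
p-\int\partial_x\cL\,dt\ \text{ is a local martingale},\qquad d[p,M]=2\,\partial_a\cL\,\alpha\,dt,\\
e+\int\partial_t\cL\,dt\ \text{ is a local supermartingale},
\end{gather*}
and a Weierstrass inequality holds, which is automatic for convex $\cL$. It applies in two situations. In the first one $\cL$ is any $C^1$ function, and $\nu$ satisfies a pathwise integrability condition. This condition holds when the characteristics are almost surely bounded, and it is void for $\cL=f(v,a)+V(t,x)$. In the second one nothing is asked of $\nu$, the energy is coercive, and $\cL$ is autonomous or depends mildly on time.

For the laws which minimize $\cS$ with prescribed endpoints we obtain a stochastic Clarke--Vinter theorem (Theorem~\ref{control}). Their characteristics are almost surely bounded on each $[s,1]$, $s>0$, and
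$$d\,\partial_v\cL=\partial_x\cL\,dt+2\,\partial_a\cL\,dM .$$
No convexity, ellipticity or duality is used. The form of this equation is that of Bismut's maximum principle \cite{Bi} for problems with a terminal cost. Here the terminal law is constrained and the cost may grow arbitrarily fast.

Let us comment on the difficulty. One would like to stop a variation when the process leaves a compact set. But a shift needs time to return to zero, and during this time nothing controls the action. This obstruction is real: in Section~\ref{sec7} we give a smooth, convex, autonomous Lagrangian and a law which is minimal among all its shifts, yet violates the Euler--Lagrange condition. We therefore let the varied process run ahead of schedule. At any stopping time it can then spend its advance on a straight segment, and rejoin the original path exactly. The advance must stay non negative, so that we only obtain inequalities, one for each velocity of the segment. These velocities fill $\R^d$, and the equation for $p$ follows. A second difficulty is that such transformations may lose information, and thus change the drift. We overcome it by writing the missing information on the path, in small loops.

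Our results have the following limits. The Lagrangian must be finite, so that constrained problems such as martingale transport are not covered. Without growth conditions we do not know whether the equations extend to $t=0$, nor whether the energy supermartingale of a minimizer is always a local martingale.

The paper is organized as follows. Section~\ref{sec1} contains the notations and a variational criterion for supermartingales. Section~\ref{sec2} deals with transformations of processes, and Section~\ref{sec3} with the first variation of the action. The least action principle is proved in Section~\ref{sec4}, where we also weaken the hypotheses of \cite{LC} for shifts alone. Noether's theorem is given in Section~\ref{sec5}, the application to stochastic control in Section~\ref{sec6}, and the counterexamples in Section~\ref{sec7}.

\section{Preliminaries and notations}\label{sec1}

\subsection{It\^o processes and their laws}
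All stochastic bases $(\Omega,\cA,(\cA_t)_{t\in[0,1]},P)$ satisfy the usual conditions. We refer to \cite{JS} and \cite{RY} for stochastic calculus. We denote by $\lambda$ the Lebesgue measure, and ``a.e.'' refers to $\lambda\otimes P$. For matrices we set $A:B=\mathrm{tr}(A^\dagger B)$. Let $\mathcal U$ be the set of pairs $u=(v,a)$, where $v\in\R^d$ and $a$ is a symmetric non negative $d\times d$ matrix, and let $|u|=|v|+|a|$.

An \emph{It\^o process} is a process $X=X_0+\int_0^\cdot v_tdt+M$, where $M$ is a continuous local martingale with $M_0=0$ and $\langle M\rangle=\int_0^\cdot\alpha_tdt$. The predictable $\mathcal U$-valued process $u_t=(v_t,\alpha_t)$, which is a.s.\ integrable in time, gives its \emph{characteristics}. As in \cite{LC}, $\bS$ is the set of laws $\nu$ on $C([0,1],\R^d)$ under which the canonical process $(W_t)$ is an It\^o process for the usual augmentation $(\mathcal F^\nu_t)$ of its own filtration. We denote by $\bS_\gamma$ the set of $\nu\in\bS$ under which $(W_0,W_1)$ has law $\gamma$.

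An increasing sequence of stopping times is \emph{exhaustive} if a.s.\ it equals $1$ from some rank on. Local martingales and supermartingales on $[s,1]$ are defined with such sequences. A \emph{regular version} of a process is an adapted c\`adl\`ag process, continuous at $t=1$, which equals it a.e. If it exists, it is unique.

\subsection{Lagrangians and their actions}
\begin{definition}
A continuous function $\cL:(t,x,u)\in[0,1]\times\R^d\times\mathcal U\mapsto\cL_t(x,u)\in\R$ is a \textbf{$C^1$ Lagrangian} if, for all $(t,x,v,a)$, the map $(s,y,w,G)\mapsto\cL_s(y,w,GaG^\dagger)$ is differentiable at $(t,x,v,I)$, and its four partial derivatives $\partial_t\cL$, $\partial_x\cL$, $\partial_v\cL$, $\Pi$ are continuous functions of $(t,x,v,a)$. Its \textbf{energy} is
$$\cE=v\cdot\partial_v\cL+\tfrac12\mathrm{tr}\,\Pi-\cL .$$
\end{definition}

If $\cL$ is $C^1$ in the usual sense then $\Pi=2\,\partial_a\cL\,a$. The definition also allows terms such as $\mathrm{tr}\sqrt a$, for which $\Pi=\sqrt a$. Unless otherwise stated, $\cL$ is a $C^1$ Lagrangian. We shall refer to the following conditions, in which the limits are locally uniform in $(t,x)$.
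\begin{enumerate}
\item[(T)] For every $K$ there is $c_K$ such that $|\partial_t\cL|\le c_K(1+|\cL|)$ for $|x|\le K$.
\item[(E)] $\cE_t(x,u)\to+\infty$ as $|u|\to\infty$.
\item[(S)] $\cL_t(x,u)/|u|\to+\infty$ as $|u|\to\infty$.
\end{enumerate}
None of them bounds the growth of $\cL$ in $x$ or $u$ from above, and (T) is void in the autonomous case. Conditions of type (E) are used in \cite{Ce}.

The action of an It\^o process is $J(X)=E\int_0^1\cL_t(X_t,u_t)dt$ if the integral converges absolutely, and $+\infty$ otherwise. For $\nu\in\bS$, $\cS(\nu)$ is the action of the canonical process. We set
\begin{align*}
\Lambda^0_t&=\max\{|\partial_t\cL_s(X_t,u_t)|:s\in[0,1]\},\\
\Lambda_t&=\max\{(|\partial_t\cL_s|+|\partial_x\cL_s|)(y,u_t):s\in[0,1],\ |y-X_t|\le1\}.
\end{align*}

\begin{definition}
An It\^o process, or a law in $\bS$, is \textbf{admissible} if its action is finite and a.s.\ $\int_0^1\Lambda^0_tdt<\infty$. It is \textbf{tame} if moreover a.s.\ $\int_s^1\Lambda_tdt<\infty$ for all $s>0$.
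\end{definition}

No moment of $\Lambda^0$ or $\Lambda$ is required; see \cite{FM} for a similar condition in the deterministic case. By Gronwall's lemma, under (T) every law of finite action is admissible. A law of finite action is tame in each of the following cases: its characteristics are a.s.\ bounded; $\cL=f(u)+V(t,x)$; the bound in (T) holds for both $\partial_t\cL$ and $\partial_x\cL$.

\subsection{Supermartingales by duality}
The next lemma is a one-sided form of the variational characterization of martingales (\cite{Em}, \cite[Proposition 1.1]{LC}), in which no integrability is assumed.

\begin{lemma}\label{dual}
Let $s\in(0,1)$, let $(\tau_n)$ be exhaustive with $\tau_n\ge s$, and let $(\Gamma_m)$ be an increasing sequence of predictable sets which covers $[s,1]\times\Omega$. Let $g$ be continuous, adapted, and bounded on each $(s,\tau_n]$. Let $f$ be predictable, and bounded on each $\Gamma_m\cap(s,\tau_n]$. Assume that
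\begin{equation}\label{onesided}
E\left[\int_s^\tau f_t\dot k_tdt-k_\tau g_\tau\right]\ge0
\end{equation}
whenever $\tau$ is a stopping time with $s\le\tau\le\tau_n$ for some $n$, $\dot k$ is bounded, predictable and vanishes outside some $\Gamma_m\cap(s,\tau]$, and $k=\int_s^\cdot\dot k_tdt\ge0$. Then $f$ has a regular version on $(s,1]$. This version satisfies $f\ge g$, and $f-f_r$ is a local supermartingale on $[r,1]$ for every $r\in(s,1)$.
\end{lemma}

\nproof
Set $F=f-g$. By Fubini's theorem there is a set $\cT\subset(s,1)$ of full measure such that each $t\in\cT$ is a.s.\ a Lebesgue point of all the functions $1_{\Gamma_m}$ and $f1_{\Gamma_m}$. Take $r<t$ in $\cT$, and $B\in\cA_r$ contained in $\{r<\tau_n,\ (r,\omega)\in\Gamma_l\}$. The processes $\dot k$ below are set to zero after $\tau$.

First choose $\tau=\tau_n\wedge(r+\delta)$ and $\dot k=\delta^{-1}1_B1_{\Gamma_l}1_{(r,r+\delta]}$. As $\delta\to0$, dominated convergence in (\ref{onesided}) gives $E[1_BF_r]\ge0$. Hence $F_r\ge0$ a.s.\ for all $r\in\cT$.

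Next choose $\tau=\tau_n\wedge(t+\delta)$, the same $\dot k$ on $(r,r+\delta]$, and $\dot k=-\delta^{-1}k_{r+\delta}1_{\Gamma_m}$ on $(t,t+\delta]$, so that $k\ge0$. Let $\chi$ be the indicator of $\{t<\tau_n,\ (t,\omega)\in\Gamma_m\}$. As $\delta\to0$ we have $k_{r+\delta}\to1_B$ and $k_\tau\to1_B(1-\chi)$. Therefore $E[1_B(\chi F_t+g_{t\wedge\tau_n})]\le E[1_Bf_r]$. Letting $m\to\infty$ we obtain
\begin{equation}\label{Sn}
E[1_BS^n_t]\le E[1_BS^n_r],\qquad\text{where }S^n_t=F_t1_{\{t<\tau_n\}}+g_{t\wedge\tau_n}.
\end{equation}

Fix $r\in\cT$ and set $B_j=\{r<\tau_j,\ (r,\omega)\in\Gamma_j\}$. These sets increase to $\Omega$ a.s. For $n\ge j$, (\ref{Sn}) shows that $1_{B_j}S^n$ is a supermartingale indexed by $\cT\cap[r,1)$, which is bounded from below. Take its right limits along a countable dense subset of $\cT$, and its left limit at $1$. This gives a c\`adl\`ag supermartingale on $[r,1]$, a.s.\ equal to $1_{B_j}S^n_t$ for all but countably many $t\in\cT$. On $\{\tau_n=1\}$ we have $S^n=f$ on $[r,1)$. Since $(\tau_n)$ is exhaustive and $r$ is arbitrary, $f$ has a regular version on $(s,1]$, and $f\ge g$.

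Finally, stop these supermartingales at $\tau_j$. They are then bounded from below uniformly in $n$. By Fatou's lemma, as $n\to\infty$, $1_{B_j}f_{\cdot\wedge\tau_j}$ is a supermartingale on $[r,1]$.
\nqed

\section{Transformations of $\bS$}\label{sec2}

\subsection{Time changes with inserted arcs}
Let $Y$ be an It\^o process with characteristics $u$ and martingale part $M$, and let $\varrho>0$ be predictable. Consider countably many stopping times $\tau_i$. Attach to each of them an $\cA_{\tau_i}$-measurable duration $\ell_i\ge0$ and an $\cA_{\tau_i}$-measurable velocity $w_i:[0,\ell_i]\to\R^d$. We assume that the $w_i$ are uniformly bounded, that the $\tau_i$ with $\ell_i>0$ are distinct, and that the clock
$$T_t=\int_0^t\varrho_sds+\sum_i\ell_i1_{\{\tau_i\le t\}}$$
satisfies $T_1=1$. Set $\theta_s=\inf\{t:T_t>s\}\wedge1$, $\sigma_i=T_{\tau_i}-\ell_i$, and
\begin{equation}\label{Z}
Z_s=Y_{\theta_s}+\sum_i\int_0^{(s-\sigma_i)^+\wedge\ell_i}w_i(y)dy .
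\end{equation}
Thus $Z$ follows $Y$ at speed $1/\varrho$, and describes an arc during each interval $(\sigma_i,\sigma_i+\ell_i)$.

\begin{lemma}\label{insert}
$Z$ is an It\^o process for $(\cA_{\theta_s})$, with martingale part $M_\theta$. Its characteristics are $(w_i(s-\sigma_i),0)$ during the $i$-th arc, and $u_{\theta_s}/\varrho_{\theta_s}$ outside the arcs. Outside the arcs, $ds$ is the image of $\varrho_tdt$ by $T$.
\end{lemma}

\nproof
Since $T$ is adapted and strictly increasing, $\theta$ is a continuous time change. Hence $M_\theta$ is a continuous local martingale with bracket $\langle M\rangle_\theta$ (\cite[Chapter V, \S1]{RY}). The image of $ds$ by $\theta$ is $dT$, and the arcs correspond to the atoms of $dT$. This gives the last assertion, and shows that $\int_0^{\theta_s}u_tdt$ is absolutely continuous in $s$, with derivative $u_{\theta_s}/\varrho_{\theta_s}$ outside the arcs and $0$ on them. The $i$-th term of the sum in (\ref{Z}) vanishes on $\{\theta_s<\tau_i\}$, so it is $\cA_{\theta_s}$-measurable.
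\nqed

\subsection{From It\^o processes to elements of $\bS$}
The drift of a process depends on the filtration, so that $J(Y)$ need not be the action of the law of $Y$. The following result plays the role of the filtration preserving maps of \cite{LC}. The idea that extra randomness can be recovered from a small perturbation appears in another context in \cite{BL}.

\begin{proposition}\label{encode}
Let $Y$ be an admissible It\^o process on any stochastic basis, and let $\eta\in(0,1)$. There is a process $Z$ with $(Z_0,Z_1)=(Y_0,Y_1)$, whose law $\mu$ belongs to $\bS$ and satisfies $|\cS(\mu)-J(Y)|\le\eta$. Moreover $Z_s$ lies within distance $\eta$ of $Y_{\theta_s}$, with $|\theta_s-s|\le\eta$.
\end{proposition}

\nproof
Set $R_0=0$ and $R_n=\inf\{t:|Y_t|+\int_0^t\Lambda^0_sds\ge n\}\wedge1$. This sequence is exhaustive. Let $C_n$ be the maximum of $|\cL_t(x,w,0)|$ for $t\in[0,1]$, $|x|\le n+1$, $|w|\le1$, and let $\eta_n=2^{-n-1}\eta/(n+C_n)$. For $t\in(R_{n-1},R_n]$, let $\varrho_t$ be the first number of the form $1-2^{-j}$ such that $1-\varrho_t\le\eta_n$ and
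$$\max_s\left|\varrho_t\cL_s(Y_t,u_t/\varrho_t)-\cL_s(Y_t,u_t)\right|\le\eta/2 .$$
On this interval set $c_t=\int_{R_{n-1}}^t(1-\varrho_s)ds\in(0,\eta_n]$.

Choose a dense sequence $(t_i)_{i\ge1}$ of distinct points of $(0,1)$ which are not atoms of the law of any $R_n$. At $t_i$ insert a loop of duration $2^{-i}c_{t_i}$, made of four legs of equal duration, with velocities
$$z_i,\quad-z_i,\quad m_i,\quad-m_i,\qquad\text{where }m_i=M_{t_i}/(1+|M_{t_i}|).$$
The $z_i$ are deterministic, with $0<|z_i|\le1$. We choose them so that the vectors $\pm z_i$ are pairwise distinct, and so that none of them is an atom of the law of some $m_j$, or of the law of $v/\varrho$ under $\lambda\otimes P$. This excludes only countably many values at each step. If $R_{n-1}<R_n$, insert at $R_n$ a rest (velocity $0$) whose duration makes $T_{R_n}=R_n$. Let $Z$ be given by (\ref{Z}).

On $(R_{n-1},R_n]$ we have $0\le t-T_t\le\eta_n$, and the arcs inserted there last at most $\eta_n$ in total. By Lemma~\ref{insert}, the time integrals of $\cL$ along $Z$ and along $Y$ differ by at most $\eta/2+\sum_n\eta_n(n+C_n)=\eta$. The same holds for $|\cL|$. It remains to show that $Z$ has the same characteristics in its own filtration.

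A.s.\ the drift of $Z$ equals $z_i$ only on the first leg of the $i$-th loop, up to a negligible set of times. On an interval where $Z$ is affine its martingale part is constant. Hence this leg is the only maximal interval on which $Z$ is affine with slope $z_i$, and it locates the whole loop. Consequently the event $\{T_{t_i}<s\}$, and on this event the value of $M_{t_i}$, are measurable functions of $(Z_r)_{r\le s}$. Now $\theta_s=\sup\{t_i:T_{t_i}<s\}$, with $\sup\emptyset=0$, and $M$ is continuous. Thus $M_\theta$ is adapted to the filtration of $Z$. Being continuous, it is a local martingale for this filtration, to which $Z-M_\theta$ and $\langle M_\theta\rangle$ are also adapted. So $\mu\in\bS$ and $\cS(\mu)=J(Z)$.
\nqed

\section{Variation processes and the differential of the action}\label{sec3}

Let $\nu\in\bS$ be admissible. We work on the canonical space, with the filtration $(\mathcal F^\nu_t)$. From now on $\partial_t\cL$, $\partial_x\cL$ and $\Pi$ are evaluated at $(t,W_t,u_t)$ unless an argument is shown, and
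$$p_t=\partial_v\cL_t(W_t,u_t),\qquad e_t=\cE_t(W_t,u_t).$$

\begin{definition}\label{var}
A \textbf{variation process} at $\nu$ is a triple $\xi=(\tau,k,h)$, where $\tau$ is a stopping time, $k=\int_0^\cdot\dot k_tdt$ is real valued, and $h=\int_0^\cdot\dot h_tdt+\int_0^\cdot G_tdM_t$ is $\R^d$-valued. We require that, for some constants $s\in(0,1)$ and $K>0$:
\begin{enumerate}[(i)]
\item $s\le\tau\le1$, and $\dot k$, $\dot h$, $G$ are bounded, predictable, and vanish outside $\{s<t\le\tau,\ |u_t|\le K\}$;
\item $|h|\le Kk$;
\item $|W|\le K$ on $(s,\tau]$, and $\int_s^\tau(\Lambda^0_t+\Lambda_t1_{\{h_t\ne0\}})dt\le K$.
\end{enumerate}
We set $w_t=-h_t/k_t$, with $0/0=0$.
\end{definition}

For small $\eps>0$ let $X^\eps$ be given by (\ref{Z}) with $Y=W+\eps h$, $\varrho=1-\eps\dot k$, and a single arc at $\tau$, of duration $\eps k_\tau$ and constant velocity $w_\tau$. For $t<\tau$ this process visits $W_t+\eps h_t$ at time $t-\eps k_t$. It then moves along a segment, reaches $W_\tau$ at time $\tau$, and follows $W$ afterwards. In particular it has the same endpoints as $W$. Set
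\begin{gather}
I_t=\partial_x\cL\cdot h_t+p_t\cdot\dot h_t+\Pi:G_t+e_t\dot k_t-\partial_t\cL\,k_t,\nonumber\\
\delta\cS_\nu(\xi)=E_\nu\left[\int_s^\tau I_tdt+k_\tau\cL_\tau(W_\tau,w_\tau,0)\right].\label{dS}
\end{gather}
By Definition~\ref{var}, $\int_s^\tau|I_t|dt$ and $k_t\cL_t(W_t,w_t,0)$, $t\le\tau$, are bounded by a constant.

\begin{proposition}\label{first}
For small $\eps>0$, $X^\eps$ is admissible and $J(X^\eps)=\cS(\nu)+\eps\,\delta\cS_\nu(\xi)+o(\eps)$. Consequently there are laws $\nu_\eps\in\bS$, with the same law of $(W_0,W_1)$ as $\nu$, which converge weakly to $\nu$ and satisfy
$$\lim_{\eps\downarrow0}\frac{\cS(\nu_\eps)-\cS(\nu)}{\eps}=\delta\cS_\nu(\xi).$$
\end{proposition}

\nproof
The characteristics of $Y$ are $u^\eps=(v+\eps\dot h,(I+\eps G)\alpha(I+\eps G)^\dagger)$. By Lemma~\ref{insert}, $J(X^\eps)-\cS(\nu)$ is the expectation of
\begin{multline*}
\int_s^\tau\Big(\varrho_t\cL_{t-\eps k_t}(W_t+\eps h_t,u^\eps_t/\varrho_t)-\cL_t(W_t,u_t)\Big)dt\\
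+\int_{\tau-\eps k_\tau}^\tau\cL_t\big(W_\tau-(\tau-t)w_\tau,w_\tau,0\big)dt .
\end{multline*}
The first integrand has derivative $I_t$ at $\eps=0$. Where $|u_t|\le K$ all the arguments stay in a compact set, and this integrand is $O(\eps)$ uniformly. Where $|u_t|>K$ we have $\varrho_t=1$ and $u^\eps_t=u_t$, and it is bounded by $\eps(k_t\Lambda^0_t+|h_t|\Lambda_t)$ as soon as $\eps|h|\le1$. The arguments in the second integral stay in a compact set. Dominated convergence gives the expansion. The same distinction of cases, together with (iii), shows that $X^\eps$ is admissible. For the last assertion apply Proposition~\ref{encode} to $X^\eps$ with $\eta=\eps^2$.
\nqed

Since $k\ge0$, the variation processes cannot be reversed, and criticality is expressed by an inequality.

\begin{definition}
An admissible law $\nu$ is \textbf{critical} if $\delta\cS_\nu(\xi)\ge0$ for every variation process $\xi$ at $\nu$.
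\end{definition}

\section{The least action principle}\label{sec4}

\subsection{The Euler--Lagrange system}
\begin{definition}
An admissible law $\nu$ satisfies the \textbf{Euler--Lagrange system} if $p$ and $e$ have regular versions on $(0,1]$ and if, for every $s\in(0,1)$, a.s.\ $\int_s^1|\partial_x\cL|dt<\infty$ and on $[s,1]$:
\begin{enumerate}
\item[(EL1)] $N_t=p_t-p_s-\int_s^t\partial_x\cL\,dr$ is a local martingale;
\item[(EL2)] $d[N^i,M^j]_t=\Pi^{ij}dt$ for all $i,j$;
\item[(EL3)] $e_t-e_s+\int_s^t\partial_t\cL\,dr$ is a local supermartingale;
\item[(EL4)] $e_t\ge p_t\cdot w-\cL_t(W_t,w,0)$ for all $w\in\R^d$.
\end{enumerate}
\end{definition}

Condition (EL1) is the local form of the Euler--Lagrange condition of \cite{LC}. Condition (EL4) says that $\cL_t(W_t,w,0)$ lies above the tangent to $\cL_t(W_t,\cdot)$ at $u_t$. It is Weierstrass' condition, and it always holds when $\cL$ is convex in $u$.

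\begin{theorem}\label{main}
Let $\cL$ be a $C^1$ Lagrangian, and let $\nu\in\bS$ have finite action. Assume that either
\begin{enumerate}[(a)]
\item $\nu$ is tame, or
\item $\cL$ satisfies {\rm(T)} and {\rm(E)}.
\end{enumerate}
Then $\nu$ is critical if and only if it satisfies the Euler--Lagrange system. In case (b), the characteristics of such a law are a.s.\ essentially bounded on $[s,1]$ for every $s>0$.
\end{theorem}

\nproof
In both cases $\nu$ is admissible.

\emph{Step 1: the energy.} Let $\nu$ be critical. Fix $s\in(0,1)$ and $w\in\R^d$, where $w=0$ unless $\nu$ is known to be tame. The stopping times
\begin{equation}\label{taun}
\tau_n=\inf\Big\{t\ge s:|W_t|+\int_s^t(\Lambda^0_r+1_{\{w\ne0\}}\Lambda_r)dr\ge n\Big\}\wedge1
\end{equation}
are exhaustive. Set $\Gamma_m=\{|u_t|\le m\}$, $D_t=\int_s^t(\partial_t\cL+w\cdot\partial_x\cL)dr$, and
$$f^w_t=e_t-p_t\cdot w+D_t,\qquad g_t=D_t-\cL_t(W_t,w,0).$$
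If $\tau$ and $k$ are as in Lemma~\ref{dual}, then $\xi=(\tau,k,-kw)$ is a variation process. An integration by parts in (\ref{dS}) gives
$$0\le\delta\cS_\nu(\xi)=E_\nu\left[\int_s^\tau f^w_t\dot k_tdt-k_\tau g_\tau\right].$$
By Lemma~\ref{dual}, $f^w$ has a regular version on $(s,1]$, its increments are local supermartingales, and $f^w\ge g$.

Take $w=0$. As $s$ is arbitrary, $e$ has a regular version on $(0,1]$ and (EL3) holds. In particular $e$ is a.s.\ bounded on each $[s,1]$. In case (b), condition (E) then shows that $u$ is a.s.\ essentially bounded on $[s,1]$, so that $\nu$ is tame. Hence in both cases the above holds for all $w$.

\emph{Step 2: {\rm(EL1)} and {\rm(EL4)}.} Taking for $w$ the vectors of a basis, we get a regular version of $p$. The inequalities $f^w\ge g$ for rational $w$ give (EL4). On $[s,1]$ we have $f^w-f^w_s=f^0-f^0_s-w\cdot N$, so that $N$ is a special semi-martingale. Let $B$ be its predictable part of finite variation. Write $f^0-f^0_s=m^e-A$, where $m^e$ is a local martingale and $A$ is predictable and increasing. Then $A+w\cdot B$ is increasing for every $w\in\mathbb Z^d$. This forces $B=0$, which is (EL1).

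\emph{Step 3: an identity, and sufficiency.} Assume (EL1), (EL3) and (EL4), and define $m^e$ and $A$ as above. By the Kunita--Watanabe inequality, $d[N^i,M^j]=\widetilde\Pi^{ij}dt$ for some predictable $\widetilde\Pi$. Let $\xi$ be a variation process, and consider the local martingale
$$m_t=\int_s^tk\,dm^e+\int_s^th\cdot dN+\int_s^tp\cdot G\,dM .$$
Apply It\^o's formula to $ke+h\cdot p$, which vanishes at $s$. For $s\le t\le\tau$ we obtain
\begin{equation}\label{identity}
\int_s^tI_rdr+k_t\cL_t(W_t,w_t,0)=\Phi_t+\int_s^tk\,dA+\int_s^t(\Pi-\widetilde\Pi):G\,dr-m_t,
\end{equation}
where $\Phi_t=k_t\big(e_t-p_t\cdot w_t+\cL_t(W_t,w_t,0)\big)\ge0$ by (EL4).

If (EL2) also holds then $\widetilde\Pi=\Pi$. Since the left hand side of (\ref{identity}) is bounded, $m_{\cdot\wedge\tau}$ is bounded from below, and $E_\nu[m_\tau]\le0$. Thus $\delta\cS_\nu(\xi)\ge0$, and the system implies criticality.

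\emph{Step 4: {\rm(EL2)}.} Let $\nu$ be critical again. Fix $s$, and a stopping time $\rho\in[s,1]$ with the following properties. The process $|W|$ is bounded on $(s,\rho]$, and $\int_s^\rho\Lambda_tdt$ is bounded. The variable $|p_s|+|e_s|$ is bounded on $\{\rho>s\}$. The variables $\sup_{t\le\rho}(|N_t|+|m^e_t|)$, $A_\rho$ and $\int_s^\rho|\widetilde\Pi|dt$ are integrable. There is an exhaustive sequence of such times. Fix also $K$, and set $\Gamma=\{s<t\le\rho,\ |u_t|\le K\}$ and $c_t=\int_0^t1_\Gamma\,dr$.

Let $H$ be a bounded predictable matrix process which vanishes outside $\Gamma$, and let $w^n$ solve
$$dw^n=H\,dM-nw^ndc,\qquad w^n_s=0 .$$
The process $\int H\,dM$ is constant on the intervals where $c$ is. So it has the form $j(c_t)$, where $j$ is a random continuous function with $j(0)=0$. Hence
$$w^n_t=j(c_t)-n\int_0^{c_t}\exp(-n(c_t-y))j(y)dy$$
a.s.\ tends to $0$ uniformly. Therefore $\rho_n=\rho\wedge\inf\{t:|w^n_t|\ge1\}$ equals $\rho$ for large $n$.

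Let $k$ and $h$ be the processes $c$ and $-cw^n$ stopped at $\rho_n$. Then $(\rho_n,k,h)$ is a variation process, with $G=-cH$ up to $\rho_n$, with $k\le1$ and with $|w_t|\le1$. By the choice of $\rho$, $m$ is a true martingale. Moreover $E_\nu[\Phi_{\rho_n}+\int_s^{\rho_n}k\,dA]\le C$, where $C$ depends neither on $n$ nor on $H$. Take expectations in (\ref{identity}), use criticality, and let $n\to\infty$. This yields
$$E_\nu\int_s^\rho c_t\,(\Pi-\widetilde\Pi):H_t\,dt\le C .$$
The left hand side is linear in $H$, so it vanishes for every $H$. Since $c>0$ a.e.\ on $\Gamma$, we get $\widetilde\Pi=\Pi$ a.e.\ on $\Gamma$. As $K$ and $\rho$ are arbitrary, (EL2) follows.
\nqed

\begin{remark}
The martingale condition of \cite{LC} has to be localized in this generality. Take $d=1$, $\cL=\exp(v^2)+a^2$ and $W_t=(1+t)W_0$, where $\exp(W_0^2)$ is integrable and $W_0\exp(W_0^2)$ is not. By Jensen's inequality given $W_0$, this law minimizes $\cS$ for its law of endpoints. Yet $p_t$ is not integrable.
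\end{remark}

\subsection{What shifts alone can give}
For comparison we record a routine extension of \cite[Theorem 5.1]{LC} within its own framework. In this subsection $\cL$ is only regular in the sense of \cite{LC}: it is Borel and differentiable in $(x,v)$, with Borel derivatives. Recall that $V^0_\nu$ is a space of adapted absolutely continuous shifts $h$ with $h_0=h_1=0$. It is defined by the requirement that adding $h$ to an isomorphism of filtered spaces which preserves the initial information gives another one. By \cite[Lemma 3.1]{LC}, for $h\in V^0_\nu$ the law $\nu^h$ of $W+h$ has characteristics $(v+\dot h,\alpha)$ along $W+h$.

\begin{proposition}\label{shifts}
Let $\nu$ have finite action. Assume that, for some $\delta>0$ and some $\Theta\in L^1(\lambda\otimes\nu)$,
$$|\cL_t(W_t+y,v_t+z,\alpha_t)-\cL_t(W_t,v_t,\alpha_t)|\le\Theta_t(|y|+|z|)\quad\text{for }|y|+|z|\le\delta .$$
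Then $n_t=p_t-\int_0^t\partial_x\cL\,dr$ equals a.e.\ a c\`adl\`ag martingale on $[0,1)$ if and only if $\frac{d}{d\eps}\cS(\nu^{\eps h})|_{\eps=0}=0$ for all $h\in V^0_\nu$ with $\dot h$ bounded.
\end{proposition}

\nproof
We have $n\in L^1(\lambda\otimes\nu)$. By dominated convergence and an integration by parts, the derivative exists and equals $E_\nu\int_0^1n\cdot\dot h\,dt$. If $n$ is a martingale then $E_\nu\int_0^Tn\cdot\dot h\,dt=E_\nu[n_T\cdot h_T]$. This is at most $C(1-T)E_\nu|n_T|\le C\int_T^1E_\nu|n_t|dt$ in absolute value, and so tends to $0$ as $T\to1$.

Conversely let $r<t$ be Lebesgue points of $n:(0,1)\to L^1(\nu)$. Let $Y$ be bounded and $\mathcal F^\nu_{r'}$-measurable, with $r'<r$. The shift given by $\dot h=Y(1_{(r,r+\eta]}-1_{(t,t+\eta]})$ lies in $V^0_\nu$, because $Y$ is known before the shift starts. Letting $\eta\to0$ gives $E_\nu[Y\cdot(n_r-n_t)]=0$. As $n$ is predictable, $n_r=E_\nu[n_t|\mathcal F^\nu_{r-}]$. So $n$ is a martingale along its Lebesgue points, and we conclude by regularization.
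\nqed

The hypotheses of \cite[Theorem 5.1]{LC} imply that of Proposition~\ref{shifts}, as one sees by restricting the uniform differentiability condition there to unit directions. The proposition also covers every law of finite action when $|\partial_x\cL|+|\partial_v\cL|\le c(1+|\cL|)$.

\section{Invariances and Noether's theorem}\label{sec5}

A $C^{1,2}$ vector field $\zeta(t,x)$ is an \emph{infinitesimal symmetry} of $\cL$ if, identically in $(t,x,v,a)$,
$$\partial_x\cL\cdot\zeta+\partial_v\cL\cdot\Big(\partial_t\zeta+(\nabla\zeta)v+\tfrac12\sum_{i,j}a^{ij}\partial^2_{ij}\zeta\Big)+\Pi:\nabla\zeta=0,$$
where $(\nabla\zeta)^{ij}=\partial_j\zeta^i$. This is the infinitesimal form of the invariance used in \cite[Theorem 6.1]{LC}. The invariant found there contains two correction terms, a covariation and an integral of $\partial_a\cL$. They cancel by (EL2), and the classical momentum is recovered.

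\begin{corollary}
If $\nu$ satisfies the Euler--Lagrange system and $\zeta$ is an infinitesimal symmetry, then $p_t\cdot\zeta(t,W_t)-p_s\cdot\zeta(s,W_s)$ is a local martingale on $[s,1]$ for all $s>0$.
\end{corollary}

\nproof
By (EL2) the covariation of $p$ and $\zeta(\cdot,W)$ has density $\Pi:\nabla\zeta$. By It\^o's formula and (EL1), the drift of the product is therefore the left hand side of the identity above.
\nqed

\section{Application to stochastic control}\label{sec6}

We consider the problem $\inf\{\cS(\nu):\nu\in\bS_\gamma\}$. A law which is optimal for two prescribed marginals is also optimal for its own joint law $\gamma$, so this covers the problems of \cite{TT}. We refer to that paper for the existence of minimizers.

\begin{theorem}\label{control}
Let $\cL$ be a $C^1$ Lagrangian, and let $\nu$ minimize $\cS$ on $\bS_\gamma$, with $\cS(\nu)<\infty$. Assume that either
\begin{enumerate}[(a)]
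\item $\nu$ is tame, or
\item $\cL$ satisfies {\rm(T)}, and one of {\rm(E)} and {\rm(S)}.
\end{enumerate}
Then $\nu$ satisfies the Euler--Lagrange system. Moreover $p$ is continuous on $(0,1]$, and
\begin{equation}\label{strong}
p_t=p_s+\int_s^t\partial_x\cL\,dr+\int_s^tQ\,dM\qquad(0<s\le t\le1)
\end{equation}
for any predictable $Q$ with $Q\alpha=\Pi$. If $\cL$ is $C^1$ in the usual sense one may take $Q=2\,\partial_a\cL$. In case (b) the characteristics are a.s.\ essentially bounded on each $[s,1]$, $s>0$.
\end{theorem}

\nproof
By Proposition~\ref{encode},
\begin{equation}\label{weakmin}
\cS(\nu)\le J(X)\quad\text{for every admissible It\^o process $X$ with }(X_0,X_1)\sim\gamma .
\end{equation}
By Proposition~\ref{first}, $\nu$ is critical. Theorem~\ref{main} gives the system, except under (T) and (S), where we must first prove that $\nu$ is tame.

\emph{Step 1: the superlinear case.} For $y<1$ set
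$$\Psi_t(y)=(1-y)\cL_t(W_t,u_t/(1-y))-\cL_t(W_t,u_t),$$
so that $\Psi_t(0)=0$ and $\Psi_t'(0)=e_t$. Fix $b\in(0,1)$ and $b'>0$. Let $z\ge0$ be the periodic function which starts from $0$, has slope $b$ during a time $1/b$, and then slope $-b'$ during a time $1/b'$. Let $\tau_n$ be given by (\ref{taun}) with $w=0$, and let $\Gamma$ be a predictable subset of $\{s<t\le\tau_n,\ |u_t|\le n\}$. Set $c_t=\int_0^t1_\Gamma\,dr$ and $k_t=\delta z(c_t/\delta)\in[0,\delta]$.

Apply Lemma~\ref{insert} to $W$, with $\varrho=1-\dot k$ and a rest of duration $k_{\tau_n}$ at $\tau_n$. As in Proposition~\ref{first}, the resulting process is admissible, and its action is
$$\cS(\nu)+E_\nu\int_0^11_\Gamma\,\Psi_t\big(z'(c_t/\delta)\big)dt+O(\delta).$$
Let $\delta\to0$, and use (\ref{weakmin}) and the Riemann--Lebesgue lemma in the variable $c$. We find $E_\nu\int_0^11_\Gamma\big(\Psi_t(b)/b+\Psi_t(-b')/b'\big)dt\ge0$. As $\Gamma$, $s$ and $n$ are arbitrary, the sum in brackets is a.e.\ non negative, for all rational $b,b'$ and hence for all $b,b'$. Letting $b\to0$ gives $b'e_t\ge-\Psi_t(-b')$. Where $|u_t|>1$ choose $b'=|u_t|-1$. Then
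$$\cL_t(W_t,u_t)/|u_t|\le|e_t|+\cL_t(W_t,u_t/|u_t|).$$
By Step 1 of the proof of Theorem~\ref{main}, with $w=0$, $e$ is a.s.\ essentially bounded on each $[s,1]$. By (S) so is $u$. Thus $\nu$ is tame, and Theorem~\ref{main} applies.

\emph{Step 2: proof of (\ref{strong}).} In all cases $\nu$ is now tame. By \cite[Theorem III.4.11]{JS} and (EL2), $N=\int_s^\cdot Q\,dM+N'$, where $N'$ is a local martingale with $[N',M]=0$. We show that $N'=0$ by an argument in the spirit of Jacod and Yor \cite{JY}.

Let $F$ be a martingale which vanishes on $[0,s]$, with $|F|\le1/2$ and $[F,M]=0$. Set $\nu^\pm=(1\pm F_1)\nu$. By Girsanov's theorem these laws belong to $\bS$ and have the same characteristics as $\nu$. They are tame, and $\cS(\nu)=\frac12(\cS(\nu^+)+\cS(\nu^-))$. Let $X^\eps$ be a varied process built from $\nu^+$. Toss a fair coin at time $0$, and according to the result follow either $X^\eps$ or the canonical process under $\nu^-$. This gives an admissible It\^o process whose endpoints have law $\gamma$. By (\ref{weakmin}) we get $J(X^\eps)\ge\cS(\nu^+)$, so that $\nu^+$ is critical.

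By Theorem~\ref{main}, $N$ is a $\nu^+$-local martingale. So is $\int Q\,dM$, and therefore so is $N'$. This means that $[N',F]$ is a $\nu$-local martingale.

Now let $Z$ be any bounded martingale on $[s,1]$ with $Z_s=0$. Write $Z=\int\vartheta\cdot dM+Z'$ with $[Z',M]=0$. The jumps of $Z'$ are bounded. After stopping and scaling, $Z'$ is thus one of the martingales $F$ above. Hence $[N',Z]=[N',Z']$ is a local martingale, and so is $N'Z$. Stop a component of $N'$ so that its supremum is integrable, and let $Z$ be the martingale closed by the sign of its terminal value, minus its value at $s$. We find that this terminal value is zero. So $N'=0$.
\nqed

\begin{remark}
For the Schr\"odinger--Bass cost $\cL=\frac12|v|^2+\frac\beta2|\sqrt a-I|^2$, every law of finite action is tame, and $\Pi=\beta(a-\sqrt a)$. Let $\alpha^{-1/2}$ be the pseudo-inverse of $\sqrt\alpha$. By (\ref{strong}), every minimizer of finite action satisfies
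$$d\big(W_t-v_t/\beta\big)=v_tdt+\alpha_t^{-1/2}dM_t\qquad\text{on }(0,1].$$
This agrees with the description obtained by duality in \cite{HLMPT}, which is more complete but assumes $\beta>1$ and marginals with second moments.
\end{remark}

\section{Counterexamples}\label{sec7}

We show that none of the three ingredients of Theorem~\ref{control}(b) can be dropped. Denote by $\bS_B$ the set of $\nu\in\bS$ whose martingale part is a standard Brownian motion.

\begin{proposition}
In each of the following situations there are a smooth Lagrangian, bounded from below, and a minimizer of finite action which does not satisfy {\rm(EL1)}:
\begin{enumerate}[(i)]
\item $d=1$, $\cL$ is autonomous, and $\cS$ is minimized on $\bS_\gamma$;
\item $d=1$, $\cL$ is convex in $u$ and satisfies {\rm(E)}, and $\cS$ is minimized on $\bS_\gamma$;
\item $d=3$, $\cL$ is autonomous, convex in $u$ and satisfies {\rm(E)}, and $\cS$ is minimized on $\bS_\gamma\cap\bS_B$.
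\end{enumerate}
\end{proposition}

Example (ii) is a phenomenon of the type found in \cite{BM}. The shifts of \cite{LC} preserve $\bS_\gamma\cap\bS_B$. So (iii) shows that minimality under these shifts does not imply the Euler--Lagrange condition, even for Lagrangians to which Theorem~\ref{main} applies.

\medskip
\nproof
Set $z=t-\frac12$ and $q_t=z^{1/3}$. Then $\dot q=1/(3q^2)>\frac12$ and $|q|\dot q>\frac13$. In each case $\gamma$ is the law of the endpoints of the process we construct.

(i) Let $\eta$ be smooth, with $\eta(v)\ge|v|$ and equality for $|v|\ge\frac12$. Let $n$ be smooth and non increasing, equal to $2$ on $(-\infty,0]$ and to $1$ on $[\frac13,\infty)$. Set
$$\cL=n(x\eta(v))\,\eta(v)+a^2,\qquad\phi(x)=\min(2x,x).$$
Then $\cL\ge\phi'_-(x)v$. A law of finite action has an integrable drift and a square integrable martingale part. As $\phi$ is concave, Tanaka's formula gives $\cS(\mu)\ge E_\mu[\phi(W_1)-\phi(W_0)]$. Equality holds for the Dirac mass at $q$, which is therefore a minimizer. Along $q$ we have $\partial_x\cL=0$, while $p=2$ for $t<\frac12$ and $p=1$ for $t>\frac12$.

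\smallskip
The other two examples share a construction. Let $\psi$ be smooth and convex, with $\psi(y)=0$ for $y\le-1$ and $\psi(y)=y$ for $y\ge1$. Given $\ell$ and $\cL^0$, set
$$\cL=\cL^0+\psi(\ell-\cL^0)\ge\max(\ell,\cL^0).$$
This function equals $\ell$ where $\ell\ge\cL^0+1$, and it is convex in $u$ if $\ell$ and $\cL^0$ are. Up to a bounded term, its energy is the convex combination of the energies of $\ell$ and $\cL^0$ with weights $\psi'$ and $1-\psi'$. We also use the convex function
$$\kappa(v)=(1+|v|^2)^{1/2}-(1+|v|^2)^{1/4}.$$
It satisfies $\max(0,|v|/2-1)\le\kappa\le|v|$, and its energy tends to $+\infty$.

\smallskip
(ii) Set $\phi(t,x)=3x-\sqrt{x^2+z^2}-q_t$, and
$$\ell=\partial_t\phi+v\,\partial_x\phi\quad(z\ne0),\qquad\cL^0=\kappa(v)+z^2v^2+a^2-4 .$$
Since $\ell\le1-\dot q+4|v|$, we have $\cL=\cL^0$ near each point where $z=0$, so that $\cL$ is smooth. The energy of $\cL^0$ is coercive. Where $\psi'\neq0$ we have $z^2v^2+a^2\le4|v|+6$. There $|u|\to\infty$ forces $z\to0$, and the energy $-\partial_t\phi\ge\dot q-1$ of $\ell$ tends to $+\infty$. Hence (E) holds.

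Let $\mu$ have finite action, so that $E_\mu\int(|v|+\alpha^2)dt<\infty$. The function $\phi$ is continuous, and it is concave and Lipschitz in $x$. It\^o's formula on both sides of $t=\frac12$ gives $E_\mu[\phi(1,W_1)-\phi(0,W_0)]\le E_\mu\int\ell\,dt\le\cS(\mu)$. Along $q$ we have $\ell\ge\dot q-1\ge\cL^0+2$, so that equality holds for the Dirac mass at $q$. Its momentum $p_t=\partial_x\phi(t,q_t)$ jumps from $4$ to $2$ at $t=\frac12$.

\smallskip
(iii) Let $\mathbf e=(1,0,0)$ and $\phi(x)=3\,\mathbf e\cdot x-|x|$, so that $\frac12\Delta\phi=-1/|x|$. Set $\omega(x)=|x|^4/(1+|x|^4)$, and
$$\ell=v\cdot\nabla\phi-1/|x|\quad(x\ne0),\qquad\cL^0=\kappa(v)+\omega(x)|v|^2+|a|^2-14,$$
where $|a|^2=a:a$. The energy of $\ell$ is $1/|x|$. As in (ii), $\cL$ is smooth and satisfies (E). Let $\mu\in\bS_B$ have finite action, so that $E_\mu\int|v|dt<\infty$. Apply It\^o's formula to $3\,\mathbf e\cdot x-(|x|^2+\eps^2)^{1/2}$, whose half Laplacian is at most $-(|x|^2+\eps^2)^{-1/2}$, and let $\eps\to0$. This gives $E_\mu\int|W_t|^{-1}dt<\infty$ and
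\begin{equation}\label{calib}
E_\mu[\phi(W_1)-\phi(W_0)]\le E_\mu\int_0^1\ell\,dt\le\cS(\mu).
\end{equation}

Let $B$ be a Brownian motion in $\R^3$. Let $\beta$ solve $d\beta=1_{\{z<0\}}z^{-1}\beta\,dt+dB$ with $\beta_0=0$; it is a bridge to $0$ up to time $\frac12$, and a Brownian motion afterwards. Set
$$\rho=\inf\{t\ne\tfrac12:|\beta_t|\ge|q_t|/30\}\wedge1 .$$
Since $\beta_t=o(|z|^{1/3})$ at $t=\frac12$, a.s.\ $\rho\ne\frac12$. Moreover $P(\rho>\frac12)>0$, because the law of $\beta$ charges every ball around $0$ for the $\frac13$-H\"older norm. Set $X=q\,\mathbf e+\beta$ on $[0,\rho]$, and continue by $dX=2|X|^{-1}\mathbf e\,dt+dB$. We have $X_\rho\ne0$, and after $\rho$ the last two coordinates of $X$ form a planar Brownian motion. Hence this equation has a unique solution, which avoids the origin, and $E\int_0^1(|v_t|+|X_t|^{-1})dt<\infty$ for the drift $v$ of $X$. This drift is adapted to the filtration of $X$, so that the law $\nu$ of $X$ belongs to $\bS_B$.

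For $a=I$ we have
$$\ell-\cL^0\ge3\,\mathbf e\cdot v-2|v|-|x|^{-1}-\omega(x)|v|^2+11 .$$
After $\rho$ the right hand side is at least $9$ along $X$. Before $\rho$ we have $|v-\dot q\,\mathbf e|\le\dot q/10$ and $|q|/2\le|X|\le2|q|$. It is then at least $1/(6q^2)-2/|q|-3+11\ge2$. Thus, for $t\ne\frac12$, $\cL=\ell$ near $(X_t,v_t,I)$. As $X_t\ne0$ for $t\ne\frac12$, It\^o's formula gives equality in (\ref{calib}), and $\nu$ is a minimizer.

Its momentum is $p=3\,\mathbf e-X/|X|$. At $t=\frac12$ it jumps by $-2\,\mathbf e$ on $\{\rho>\frac12\}$, and it is continuous on $\{\rho<\frac12\}$. The jump of a local martingale at a fixed time has zero predictable projection, so (EL1) fails.
\nqed

\end{document}
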